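\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\h}{\hbar}
\newcommand{\hA}{A_{\hbar}}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ad}{ad}

\newtheorem{defi}{Definition}
\newtheorem{teo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{pred}{Proposition}

\title{The modular automorphism of a quantized Poisson variety
via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
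Let $\hA$ be a deformation quantization of a smooth complex affine
Poisson variety with trivial canonical bundle. A theorem of
V.~Dolgushev identifies the automorphism which defines the Van den
Bergh dualizing module of $\hA$ with the exponential of the quantized
modular vector field. We give a short proof, which needs neither
formality for Hochschild chains nor the Van den Bergh duality theorem.
It consists in writing down the density of a twisted trace on $\hA$ as
a star-exponential. Dolgushev's criterion of unimodularity follows as
a corollary.
\end{abstract}

\section{Introduction}
A volume form on a Poisson manifold determines a Poisson vector field
$v$, the modular vector field of A.~Weinstein \cite{W} and of
J.-L.~Brylinski and G.~Zuckerman \cite{BZ}. Its quantum counterpart was
found by V.~Dolgushev \cite{D}. He showed that the Van den Bergh
dualizing module \cite{VB} of a deformation quantization algebra $\hA$
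is the bimodule $\hA$ twisted by $\exp(\cD_v)$, where $\cD_v$ is the
derivation assigned to $v$ by Kontsevich's formality morphism \cite{K}.

The proof in \cite{D}, which is the only one we know of, goes through
Hochschild homology. The formality theorem for Hochschild chains
\cite{Sh}, \cite{thesis} and the Van den Bergh duality first give a
criterion of unimodularity. The crossed product of $\hA$ by
$\exp(\cD_v)$ is then realized inside a quantization of a unimodular
structure on $X\times\bbC^\times$, where $X$ is the underlying variety.
The dualizing module of the crossed product is computed in two ways,
and the answers are compared with the help of the Euler field.

In this paper we avoid Hochschild homology. We construct a volume form
$\mu$ on $X$ for which the identity
\begin{equation}\label{KMS-intro}
\int (a*b)\,\mu=\int \big(b*\exp(\cD_v)(a)\big)\,\mu
\end{equation}
holds in the sense of formal integration by parts, and we read off the
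dualizing module from it. The only deep result involved is
Kontsevich's theorem, which is already needed to define $\cD_v$. No
statement proved in \cite{D} is used.

The ingredients have known sources. The idea of adding one variable to
make $v$ Hamiltonian, and that of taking the star-exponential of a
quantized logarithm, come from \cite{D}. We add the variable by the
divergence-free lift of H.~Khudaverdian, Th.~Voronov and A.~Biggs
\cite{KV}, \cite{Biggs}. The integration by parts adapts an argument
which G.~Felder and B.~Shoikhet \cite{FS} gave for divergence-free
polyvector fields. The description of the dualizing module by top
degree forms is due, in the analytic setting, to M.~Kashiwara and
P.~Schapira \cite[\S 2.5]{KS}. We prove what we need from these works.
Our contribution is the observation that, once the Fedosov
differential is lifted together with the Poisson structure, these
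ideas yield (\ref{KMS-intro}) and hence the theorem.

Section 2 fixes the notation and recalls the definition of $\cD_v$.
Section 3 shows that the logarithm of the volume form is a Hamiltonian
for $v$. In Section 4 we state the theorem and prove two propositions
on transposed operators. Section 5 contains the construction of $\mu$,
and Section 6 the criterion of unimodularity. Related results are
discussed in the last section.

\section{Preliminaries}
Let $X$ be a smooth complex affine variety of dimension $d$ with
trivial canonical bundle. We write $A$ for its algebra of functions and
$\Om$ for the module of $d$-forms. A \emph{volume form} is a series
$\om=\om_0+\h\om_1+\dots\in\Om[[\h]]$ with $\om_0$ nowhere vanishing.

Let $\hA=(A[[\h]],*)$ be a deformation quantization, by bidifferential
operators, of a Poisson structure $\pi_1$ on $X$, and let
$\pi=\h\pi_1+\h^2\pi_2+\dots$ represent its Kontsevich class. We put
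$L_a(b)=a*b$ and $R_a(b)=b*a$. As usual, tensor products and Hochschild
cochains of $\hA$ are taken over $\bbC[[\h]]$ and are $\h$-adically
completed.

For $\pi=\frac12\pi^{ij}\pa_i\wedge\pa_j$ we set
$\{a,b\}=\pi^{ij}\pa_ia\,\pa_jb$, so that $a*b-b*a=\{a,b\}$ modulo
$\h^2$. The signs of the Schouten--Nijenhuis and Gerstenhaber brackets
are such that $[\pi,f]=\{\,\cdot\,,f\}$ and $[*,f]=R_f-L_f$ for a
function $f$.

The \emph{transpose} of a differential operator $P$ on functions is the
operator $P^t$ on top degree forms obtained by integration by parts.
It is determined by the rules $(PP')^t=P'^{\,t}P^t$, $f^t=f$ for a
function $f$, and $w^t=-\cL_w$ for a vector field $w$.

We use the classical description of differential operators by their
kernels (cf.\ \cite[\S 1.7]{HTT}). If $I\subset A\otimes A$ is the
ideal of the diagonal, then the local cohomology $H^k_I(A\otimes A)$
vanishes for $k\ne d$, and the residue in the second variable is an
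isomorphism
\begin{equation}\label{kernel}
H^d_I(A\otimes A)\cong\Diff(\Om,A)
\end{equation}
onto the module of differential operators from $\Om$ to $A$. In local
coordinates it takes the basis element
$\prod_i(x'^i-x^i)^{-n_i-1}$ to the operator
$f\,\dd x\mapsto\pa^nf/n!$. Since exact forms have no residue,
$P\otimes P'$ acts on the right hand side by $F\mapsto PFP'^{\,t}$.

\subsection{Kontsevich's formula}
We regard polyvector fields on an affine space as functions of the
coordinates $y^k$ and of the odd variables $\xi_k=\pa/\pa y^k$. Let
$C_{n,m}$ be the space of configurations of $n$ distinct points
$z_1,\dots,z_n$ in the open disk and $m+1$ cyclically ordered points
$p_0,\dots,p_m$ on its boundary, modulo $PSL_2(\bbR)$. Let
$\theta(z,w;p)$ be the angle at $z$, measured in full turns, from the
hyperbolic geodesic towards $p$ to the one towards $w$. Place a
polyvector field $\ga_i$ at $z_i$ and a function $f_j$ at $p_j$. Put
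$E_{zw}=\sum_k\pa_{\xi_k}^{(z)}\pa_{y^k}^{(w)}$, where a superscript
shows the tensor factor on which the derivative acts.

Kontsevich's $L_\infty$-morphism $\cU$ from polyvector fields to
polydifferential operators \cite[\S 6]{K} is given by
\begin{multline}\label{U}
f_0\;\cU_n(\ga_1,\dots,\ga_n)(f_1,\dots,f_m)=\\
\pm\int_{C_{n,m}}\mathrm{mult}\circ
\exp\Big(\sum_{z}\sum_{w\neq z}\dd\theta(z,w;p_0)\,E_{zw}\Big)
(\ga_1\otimes\dots\otimes\ga_n\otimes f_0\otimes\dots\otimes f_m).
\end{multline}
Here $z$ runs over the interior points and $w$ over all marked points.
The map $\mathrm{mult}$ multiplies the factors and sets $\xi=0$, and
the sign depends only on the degrees of the $\ga_i$. To recover the
usual sum over graphs, put $p_0=\infty$ and expand the exponential; the
terms with $w=p_0$ are zero.

Formula (\ref{U}) also makes sense for formal power series in $y$. The
morphism $\cU$ is equivariant under linear changes of coordinates, and
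$\cU_1$ is the Hochschild--Kostant--Rosenberg map. For $n\geq2$ the map
$\cU_n$ vanishes if one of its arguments is a linear vector field. The
star-products defined by $\cU$ have the unit $1$. See \cite{K} and
\cite[\S 3]{CFT}.

\subsection{Quantization of Poisson vector fields}\label{quant}
This subsection restates the definitions of \cite[\S 2.1]{D}, which are
based on \cite{CFT}, \cite{CEFT} and \cite{thesis}.

Let $S$ be the algebra of formal power series in $\h$ and in the fiber
coordinates $y^1,\dots,y^d$ of $TX$, with coefficients in functions on
$X$ (or on an open subset). Fix a Fedosov differential $D$. In a local
frame of $TX$ it has the form $D=\dd+\beta$, where $\dd$ is the de Rham
differential of $X$ and $\beta$ is a $1$-form with values in fiberwise
vector fields.

A function $a$ on $X$ has a unique $D$-flat extension $\wh a\in S$.
For local coordinates $x^i$ the series $u^i=\wh{x^i}-x^i$ are new fiber
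coordinates, with $u=y+O(y^2)$ in the coordinate frame. In terms of
them $D=\dd x^i(\pa_{x^i}-\pa_{u^i})$. Hence the substitution
$x\mapsto x+u$, $\pa_x\mapsto\pa_u$, $\dd x\mapsto \dd u$ identifies
functions, top degree forms, polyvector fields and polydifferential
operators on $X$ with the $D$-flat fiberwise ones. We denote it by a
hat. It commutes with all natural operations, including transposition.

The sum $\Pi=\beta+\wh\pi$ satisfies $\dd\Pi+\frac12[\Pi,\Pi]=0$. Hence
the same equation holds for
$$
M=m_0+\sum_{n\geq1}\frac1{n!}\,\cU_n(\Pi,\dots,\Pi),
$$
where $m_0$ is the commutative product. The $0$-form part of $M$ is an
associative product $\star$ on $S$. Given a $1$-form $\alpha$ on $X$
with values in $\h S$, put
\begin{equation}\label{QK}
Q=e^{\ad\alpha}(\dd+\ad M)\,e^{-\ad\alpha},\qquad
K=e^{\ad\alpha}\sum_{n\geq0}\frac1{n!}\,
\cU_{n+1}(\Pi,\dots,\Pi,\,\cdot\,).
\end{equation}
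These maps do not depend on the frame, because a change of frame adds
linear vector fields to $\beta$. Since $\cU$ is an $L_\infty$-morphism,
\begin{equation}\label{chain}
Q\circ K=K\circ(\dd+\ad\Pi).
\end{equation}
For $c\in S$ we have
\begin{equation}\label{Qc}
Qc=\nabla c+[\,\cdot\,,c]_\star\,,
\end{equation}
where $[\,,]_\star$ is the commutator and
\begin{equation}\label{nabla}
\nabla=\dd+B,\qquad
B=\sum_{n\geq0}\frac1{n!}\,\cU_{n+1}(\wh\pi,\dots,\wh\pi,\beta)
+[\alpha,\star].
\end{equation}
The last term is, up to sign, the $\star$-commutator with $\alpha$. By
the Maurer--Cartan equation, $\nabla$ is a derivation of $\star$.

To say that $\pi$ represents the Kontsevich class of $*$ means that $M$
is gauge equivalent to $\beta+\wh{*}$. The gauge group is the
semidirect product of the $1$-forms $\alpha$ as above and the fiberwise
differential operators $T=1+O(\h)$. So we may fix $\alpha$ and $T$ such
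that $T$ transforms $D+\ad\wh{*}$ into $Q$. In particular,
\begin{equation}\label{T}
\nabla T=TD,\qquad Tf\star Tg=T(f\,\wh{*}\,g),\qquad f,g\in S.
\end{equation}
The map called $\wt{\mathcal K}_1$ in \cite{D} is $K$ followed by the
action of $T^{-1}$.

If $w$ is a Poisson vector field of $\pi$, then $K(\wh w)$ is a
$Q$-cocycle. As $D$ is acyclic in positive degrees, one can choose
$c_w\in S$, depending $\bbC[[\h]]$-linearly on $w$, such that
$K(\wh w)-Qc_w$ has no $1$-form part. The derivation $\cD_w$ of $\hA$
is defined by
\begin{equation}\label{Dw}
K(\wh w)-Qc_w=T\,\wh{\cD_w}\,T^{-1}.
\end{equation}
It is $\bbC[[\h]]$-linear in $w$ and equals $w$ modulo $\h$. Everything
below holds for any choice of $D$, $\alpha$, $T$ and $w\mapsto c_w$.

\section{The classical modular symmetry as a Hamiltonian flow}
The \emph{modular vector field} $v$ of a volume form $\om$ is defined
by $i_v\om=\cL_\pi\om$. If $\om=\rho\,\dd x^1\cdots\dd x^d$, then
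\begin{equation}\label{v}
v=\rho^{-1}\pa_i(\rho\,\pi^{ij})\,\pa_j\,.
\end{equation}
It is a Poisson vector field \cite{W}, and it is divisible by $\h$.

From now on we only use local frames of $TX$ on which $\om_0$ takes the
value $1$. They differ by $SL_d$-valued functions, so the fiberwise
form $\dd y=\dd y^1\cdots\dd y^d$ is globally defined. We add one more
fiber coordinate $y^0=s$ and identify the fiberwise top degree forms
with a subspace of $S[[s]]$:
$$
f\,\dd y\ \longleftrightarrow\ f e^s,\qquad f\in S.
$$
The \emph{lift} of a polyvector field $\ga$ in $y^1,\dots,y^d$ is
\begin{equation}\label{lift}
\wt\ga=\ga+\xi_0\,\Delta\ga,\qquad
\Delta=\sum_{k=1}^d\pa_{y^k}\pa_{\xi_k}.
\end{equation}
The lift of a vector field acts on $Se^s$ as the Lie derivative.

Among the polyvector fields with coefficients independent of $s$, the
lifts are exactly those killed by $\Delta-\pa_{\xi_0}$, which is the
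divergence for the form $e^{-s}\dd s\,\dd y$. So they form a Lie
subalgebra. Setting $\xi_0=0$ is a homomorphism on this subalgebra and
is inverse to (\ref{lift}). Thus the lift preserves brackets
(cf.\ \cite{KV}, \cite{Biggs}). In particular,
$\wt\Pi=\wt\beta+\wt\pi$ is a Maurer--Cartan element, where $\wt\pi$
stands for the lift of $\wh\pi$.

Write $\wh\om=r\,\dd y$. Then $r=1$ at $y=\h=0$, so we may put
$$
\ell=s+\log r,\qquad\text{so that}\qquad e^\ell=\wh\om .
$$

\begin{pred}\label{ham}
There is $g\in S$ such that
$(\dd+\ad\wt\Pi)\,\ell=-\wh v+g\,\pa_s$.
\end{pred}
{\bf Proof.} The derivation $\dd+\wt\beta$ sends $e^\ell$ to
$D\wh\om=0$, so it kills $\ell$. What remains is the vector field
$\{\,\cdot\,,\ell\}$, whose coefficients do not depend on $s$. For
$f\in S$, equations (\ref{lift}) and (\ref{v}) give
$$
\{\ell,f\}=\big(\pa_i\wh\pi^{ij}+\wh\pi^{ij}\pa_i\log r\big)\pa_jf
=\wh v(f).\qquad\Box
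$$

\section{The quantum modular symmetry and transposition}
The Van den Bergh dualizing module of $\hA$ is
$$
U=\Ext^d_{\hA^e}(\hA,\hA\otimes\hA).
$$
The Ext group is formed with the outer bimodule structure of
$\hA\otimes\hA$, and the inner structure makes it a bimodule.

\begin{defi}
An automorphism $\nu$ of $\hA$ is called \emph{modular} if $U$ is
freely generated, as a right module, by an element $e$ such that
$a\,e=e\,\nu(a)$ for all $a\in\hA$.\footnote{This is the convention of
the computations in \cite[\S\S 5, 6]{D}, where the inverse of $U$ is
$\hA$ with the left action twisted by $\nu^{-1}$.}
\end{defi}
Two such generators differ by a unit, so $\nu$ is unique up to an inner
automorphism. Its existence will follow from our proof.

\begin{teo}[V. Dolgushev, {\cite[Theorem 2]{D}}]\label{main}
Let $\pi$ represent the Kontsevich class of $\hA$, and let $v$ be the
modular vector field of $\pi$ with respect to any volume form $\om$.
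Then $\exp(\cD_v)$ is, up to an inner automorphism, the modular
automorphism of $\hA$.
\end{teo}

The proof is given in Section \ref{proof}. We prepare it with two
propositions. Make $\Om[[\h]]$ into an $\hA$-bimodule by
$$
a\cdot\eta=R_a^t\,\eta,\qquad \eta\cdot a=L_a^t\,\eta .
$$

\begin{pred}\label{dual}
Let $\mu$ be a volume form and $\phi$ an automorphism of $\hA$ such that
\begin{equation}\label{KMS}
\mu\cdot a=\phi(a)\cdot\mu\qquad\text{for all }a\in\hA.
\end{equation}
Then $\phi$ is a modular automorphism.
\end{pred}
For $\phi=\exp(\cD_v)$, equation (\ref{KMS}) is the precise meaning of
(\ref{KMS-intro}).

\medskip\noindent
{\bf Proof.} Let $N$ be a module over the differential operators on
$X\times X$. Then $N[[\h]]$ has two commuting $\hA$-bimodule
structures: the outer one $anb=(L_a\otimes R_b)n$ and the inner one
$anb=(R_b\otimes L_a)n$. Let
$C(N)=\Hom_\bbC(A^{\otimes\bullet},N)[[\h]]$ be the Hochschild complex
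of $\hA$ for the outer structure. The inner structure makes $C$ an
exact functor to complexes of bimodules, and $U=H^d\,C(A\otimes A)$.

If some $f\in I$ acts invertibly on $N$, then $C(N)$ is acyclic.
Indeed, by completeness it suffices to check this modulo $\h$. There
the cohomology is $\Ext^\bullet_{A\otimes A}(A,N)$, on which $f$ acts
both invertibly and by zero.

Choose finitely many generators $f_i$ of $I$ and apply $C$ to the
\v Cech complex
$$
A\otimes A\to\bigoplus_i(A\otimes A)_{f_i}\to
\bigoplus_{i<j}(A\otimes A)_{f_if_j}\to\cdots .
$$
Every term except the first becomes acyclic. The only cohomology of the
\v Cech complex is (\ref{kernel}), in degree $d$. Therefore
$$
U\cong H^0\,C(\Diff(\Om,A))=
\{F\in\Diff(\Om,A)[[\h]]\ :\ L_aF=FR_a^t\ \text{ for all }a\}.
$$
In other words, $U$ consists of those maps of left modules
$F:\Om[[\h]]\to\hA$ which are series of differential operators. The
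inner structure is $(aFb)(\eta)=F(\eta\cdot a)*b$.

The map $a\mapsto a\cdot\mu$ is a series of differential operators. It
starts with multiplication by a nowhere vanishing form, so it has an
inverse $e\in U$. Every $F\in U$ equals $e\,b$ for a unique $b$, namely
$b=F(\mu)$. Finally, $(a\,e)(\mu)=e(\mu\cdot a)=\phi(a)$, that is,
$a\,e=e\,\phi(a)$. $\Box$

\medskip
The second proposition says that, on top degree forms, lifting the
arguments of $\cU$ amounts to transposition.

\begin{pred}\label{cyc}
Let $P=\cU_n(\ga_1,\dots,\ga_n)$ and
$\wt P=\cU_n(\wt\ga_1,\dots,\wt\ga_n)$, where the $\ga_i$ are
polyvector fields in $y^1,\dots,y^d$. Let $\eta\in Se^s$ and $f\in S$.
If $P$ has one argument, then $\wt P(\eta)=-P^t\eta$. If $P$ has two
arguments, then
$$
\wt P(\eta,f)=P(f,\,\cdot\,)^t\,\eta,\qquad
\wt P(f,\eta)=P(\,\cdot\,,f)^t\,\eta .
$$
\end{pred}
{\bf Proof.} We follow the method of \cite[\S 2.2]{FS}. The claims are
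polynomial identities in the derivatives of the inputs. So we may
assume that the inputs are smooth and compactly supported in
$y\in\bbR^d$. Let $m$ be the number of arguments of $P$. Take functions
$f_0,\dots,f_m$ of $y$, multiply exactly one of them by $e^s$, and put
$$
J(f_0,\dots,f_m)=\int_{\bbR^d}e^{-s}f_0\,\wt P(f_1,\dots,f_m)\,\dd y .
$$
Since $\wt P=P$ on functions independent of $s$, it suffices to prove
\begin{equation}\label{J}
J(f_0,\dots,f_m)=(-1)^mJ(f_1,\dots,f_m,f_0).
\end{equation}

A cyclic shift of the labels of the boundary points multiplies the
orientation of $C_{n,m}$ by $(-1)^m$. Hence both sides of (\ref{J}) are
computed by (\ref{U}), the left one with the forms
$\dd\theta(z,w;p_0)$ and the right one with the forms
$$
\dd\theta(z,w;p_1)=\dd\theta(z,w;p_0)-\dd\theta(z,p_1;p_0).
$$
The last term does not depend on $w$. So the two exponentials differ by
the factor
\begin{equation}\label{factor}
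\prod_z\Big(1-\dd\theta(z,p_1;p_0)\sum_{w\neq z}E_{zw}\Big).
\end{equation}
On our inputs $\sum_{w\ne z}\pa_s^{(w)}$ acts as $1$, and therefore
$$
\sum_{w\neq z}E_{zw}=
\sum_{k=1}^d\pa_{\xi_k}^{(z)}\Big(\sum_{\text{all }w}\pa_{y^k}^{(w)}\Big)
-(\Delta-\pa_{\xi_0})^{(z)} .
$$
All the operators involved have constant coefficients, so they commute
in the graded sense. The first term produces total derivatives, which
integrate to zero. The second term kills the lift placed at $z$. Thus
(\ref{factor}) may be replaced by $1$, and (\ref{J}) follows. $\Box$

\section{Proof of Theorem \ref{main}}\label{proof}
Put $\phi=\exp(\cD_v)$. By Proposition \ref{dual} it is enough to find
a volume form $\mu$ satisfying (\ref{KMS}).

Repeat the construction (\ref{QK}) with $\wt\Pi$ in place of $\Pi$ and
with the same $\alpha$. We get a product on $S[[s]]$ and maps $\wt Q$,
$\wt K$, $\wt\nabla$ which satisfy (\ref{chain})--(\ref{nabla}). If no
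input of (\ref{U}) depends on $s$, then the terms containing $\xi_0$
contribute nothing. Hence the new product extends $\star$, and we
denote it by the same symbol. For the same reason,
\begin{equation}\label{restr}
\wt K(-\wh v+g\,\pa_s)\big|_S=-K(\wh v),\qquad
(\wt Qc)\big|_S=Qc\quad\text{for }c\in S,
\end{equation}
where $|_S$ means that the arguments of a cochain are taken in $S$.

\medskip\noindent
{\bf Step 1: the quantum Hamiltonian.} Let
$$
\sigma=\wt K(\ell)+c_v
=\ell+\sum_{n\geq1}\frac1{n!}\,\cU_{n+1}(\wt\pi,\dots,\wt\pi,\ell)+c_v .
$$
The terms with $\wt\beta$ or $\alpha$ are absent for reasons of degree.
By $SL_d$-equivariance, $\sigma$ and the product on $S[[s]]$ are
defined on all of $X$. Since $v$ is divisible by $\h$, so is $c_v$, and
$\sigma=\ell$ modulo $\h$.

Proposition \ref{ham} and equations (\ref{chain}), (\ref{restr}),
(\ref{Dw}) give
$$
(\wt Q\sigma)\big|_S=-K(\wh v)+Qc_v=-T\,\wh{\cD_v}\,T^{-1}.
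$$
By (\ref{Qc}), the $1$-form and $0$-form parts of this equation say
that
\begin{equation}\label{sigma}
\wt\nabla\sigma=0,\qquad
[\sigma,T\wh a\,]_\star=T\,\wh{\cD_v(a)}\quad\text{for }a\in\hA .
\end{equation}
Moreover, $\pa_s\sigma=1$. Indeed, $\wt\pi$ and $c_v$ do not depend on
$s$, so $\pa_s\sigma=\wt K(1)$. For $n\geq1$ the integrand of
$\cU_{n+1}(\wt\pi,\dots,\wt\pi,1)$ does not involve the point carrying
$1$. It is thus pulled back from a space of smaller dimension, and its
integral is zero.

\medskip\noindent
{\bf Step 2: the exponential.} Put
$$
\tau=\sum_{k\geq0}\frac{\sigma^{\star k}}{k!}\,.
$$
This series converges in the $(y,s,\h)$-adic topology. To see this,
note that left multiplication by $\sigma$ is the sum of multiplication
by an element of the ideal $(y,s)$ and of an operator divisible by
$\h$. Modulo $\h^n$ the latter has some finite order $q$, and so
$\sigma^{\star k}\in(y,s)^{k-n(q+1)}$ modulo $\h^n$ for large $k$.

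Both $\pa_s$ and $\wt\nabla$ are derivations of $\star$. From
$\pa_s\sigma=1$ we get $\pa_s\tau=\tau$. Hence $\tau\in Se^s$, that is,
$\tau$ is a fiberwise top degree form. It equals $e^\ell=\wh\om$ modulo
$\h$. Equations (\ref{sigma}) give
\begin{equation}\label{tau}
\wt\nabla\tau=0,\qquad
\tau\star T\wh a=T\wh{\phi(a)}\star\tau .
\end{equation}

\medskip\noindent
{\bf Step 3: descent to $X$.} By Proposition \ref{cyc}, for
$\eta\in Se^s$ and $f\in S$,
\begin{equation}\label{transp}
\eta\star f=(f\star\,\cdot\,)^t\eta,\qquad
f\star\eta=(\,\cdot\,\star f)^t\eta,\qquad
\wt\nabla\eta=(\dd-B^t)\eta .
\end{equation}
For the third equation, apply the one-argument case to the sum in
(\ref{nabla}), and the first two equations to the commutator with
$\alpha$.

The relation $\nabla T=TD$ reads $(\dd T)+BT=T\beta$. Transposing it,
we get $(\dd-\beta^t)\,T^t=T^t(\dd-B^t)$. Here $\dd-\beta^t$ is the
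action of $D$ on fiberwise top degree forms. So $T^t\tau$ is $D$-flat
by (\ref{tau}), and
\begin{equation}\label{mu}
T^t\tau=\wh\mu
\end{equation}
for a unique $\mu\in\Om[[\h]]$. Since $\mu=\om$ modulo $\h$, it is a
volume form.

By (\ref{T}) we have $(T\wh a\star\,\cdot\,)\,T=T\,\wh{L_a}$ and
$(\,\cdot\,\star T\wh a)\,T=T\,\wh{R_a}$. Transposing these relations
and using (\ref{transp}), we find
$$
T^t(\tau\star T\wh a)=\wh{L_a^t\mu},\qquad
T^t(T\wh a\star\tau)=\wh{R_a^t\mu}.
$$
Thus $T^t$ turns the second equation of (\ref{tau}) into
$L_a^t\mu=R^t_{\phi(a)}\mu$. This is (\ref{KMS}), and the theorem
follows. $\Box$

\section{The criterion of unimodularity}
The Poisson structure $\pi$ is \emph{unimodular} if $v=0$ for some
volume form. By (\ref{v}), this is the same as asking that $v$ be of
the form $f^{-1}\{\,\cdot\,,f\}$ for a unit $f$ of $A[[\h]]$. The
following result is a step of the proof in \cite{D}. Here it is a
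consequence.

\begin{cor}[{\cite[Theorem 3]{D}}]
The bimodules $U$ and $\hA$ are isomorphic if and only if $\pi$ is
unimodular.
\end{cor}
{\bf Proof.} If $v=0$, then $U\cong\hA$ by Theorem \ref{main}.

For the converse we first show that every volume form is obtained from
some $\om$ by (\ref{mu}). Fix $\om_0$ and add $\h^k\eta$ to $\om$, where
$k\geq1$. Then $v$ and $c_v$ change by $O(\h^{k+1})$. Modulo $\h$ the
product $\star$ is the commutative one, and $T$ and $\wt K$ are the
identity on functions. Hence $\mu$ changes by
$\h^k\eta+O(\h^{k+1})$. Successive corrections therefore reach any
$\mu$ with the leading term $\om_0$.

Now let $U\cong\hA$. By Theorem \ref{main}, $\phi(a)=b^{-1}*a*b$ for a
unit $b$. So the volume form $\mu'=b\cdot\mu$ satisfies
$\mu'\cdot a=a\cdot\mu'$. Choose $\om'$ which produces $\mu'$, and let
$v'$ be its modular vector field. As $a\mapsto a\cdot\mu'$ is
injective, (\ref{KMS}) gives $\exp(\cD_{v'})=1$, whence $\cD_{v'}=0$.
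The lowest order terms in $\h$ of $v'$ and $\cD_{v'}$ coincide, so
$v'=0$. $\Box$

\section{Concluding remarks}
Theorem \ref{main} concerns the class of $\exp(\cD_v)$ modulo inner
automorphisms. The proof gives an explicit twisted trace density
(\ref{mu}) for the automorphism $\exp(\cD_v)$ itself. The modular
automorphism attached to a formal density was studied by A.~Karabegov
\cite{Kar}, who showed that its logarithm is a deformation of the
modular vector field. Sections 5 and 6 identify this logarithm to all
orders in $\h$, for every volume form on $X$.

For $v=0$, equation (\ref{KMS-intro}) says that $\mu$ is a trace
density. Traces on quantizations of unimodular Poisson manifolds were
constructed by G.~Felder and B.~Shoikhet \cite{FS}. In that case
A.~Cattaneo and G.~Felder \cite[\S 5.3]{CF} obtain the density by
transposing the quantization map, and (\ref{mu}) extends their formula.

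T.~Willwacher and D.~Calaque \cite{WC} extended the results of
\cite{FS} to arbitrary polyvector fields in a different way. They
proved the cyclic formality theorem by adding graphs with loops to
$\cU$. We do not need this theorem, because the lift (\ref{lift})
removes the divergence and leaves Kontsevich's weights unchanged.

\end{document}
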